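# A pigeonhole proof of the deterministic chaos game theorem on the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrientos, Ghane, Malicet and Sarizadeh proved that an iterated function system of circle homeomorphisms is renderable by the deterministic chaos game if and only if it is forward and backward minimal. Their proof rests on Antonov's synchronization theorem for random circle maps. We give a self-contained one-page proof in which the hard implication uses only compactness and the pigeonhole principle. The same method gives short proofs of their results on general spaces.

## 1. The theorem

An *iterated function system* (IFS) is a finite family $f_1,\dots,f_k$ of continuous self-maps of a Hausdorff space $X$. For a word $w=w_1\dots w_n$ in the letters $1,\dots,k$, put $f_w=f_{w_n}\circ\dots\circ f_{w_1}$. The empty word gives the identity, and $f_{uv}=f_v\circ f_u$. For $\omega\in\Omega=\{1,\dots,k\}^{\mathbb N}$, put
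$$O_\omega(x)=\{f_{\omega_1\dots\omega_n}(x):n\ge1\}.$$
The sequence $\omega$ is *disjunctive* if every word occurs in it. Every word then occurs arbitrarily late.

The IFS is *forward minimal* if $X$ is the only nonempty closed set $K$ with $f_w(K)\subset K$ for all $w$. It is *backward minimal* if $X$ is the only closed set $K$ with $\emptyset\ne f_w^{-1}(K)\subset K$ for all $w$.

Fix a probability $\mathbb P$ on $\Omega$ and $p>0$ such that
$$\mathbb P(\omega_n=i\mid\omega_1,\dots,\omega_{n-1})\ge p\qquad\text{for all } n \text{ and } i.$$

**Theorem 1** (Barrientos–Ghane–Malicet–Sarizadeh [3]). *For homeomorphisms $f_1,\dots,f_k$ of the circle, not necessarily orientation-preserving, the following are equivalent.*

- *(a) The IFS is forward and backward minimal.*
- *(b) For every disjunctive $\omega$, all the orbits $O_\omega(x)$ are dense.*
- *(c) The IFS is renderable by the deterministic chaos game: for $\mathbb P$-almost every $\omega$, all the orbits $O_\omega(x)$ are dense.*
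- *(d) For some $\omega$, all the orbits $O_\omega(x)$ are dense.*

*The implications (b)⇒(c)⇒(d)⇒(a) hold for continuous maps of any compact Hausdorff space.*

### Previous proofs

The difficulty lies in (a)⇒(b). For orientation-preserving maps it is due to Barrientos, Fakhari and Sarizadeh [2, §2]. They start from Antonov's theorem [1], which gives three cases:

- the maps are simultaneously conjugate to rotations;
- random orbits synchronize almost surely;
- random orbits synchronize in a quotient by a finite symmetry.

In the first case they use a minimal generator. In the other two they construct finitely many random repelling points. They then combine contraction away from these points with the probabilistic chaos game and backward minimality.

In [3] the orientation hypothesis is removed, either by re-examining the proof of Antonov's theorem or by using Malicet's generalization [8]. Necessity of backward minimality is also proved there. Gelfert and Stenflo [6] give another treatment of synchronization. I know of no earlier proof of (a)⇒(b) that avoids a synchronization theorem.

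### What is new

We replace this machinery by one extremal choice, Step 2 below. Our proof of (a)⇒(b) uses no probability, contraction or case distinction, and orientation plays no role.

The remaining ingredients are elementary and known. The reduction to a single word comes from [2], and treating finitely many pieces one after another appears in [2, 7]. The argument for (d)⇒(a) is that of [3]. All of them are proved below.

Section 2 is the entire proof of Theorem 1. Section 3, which is not needed for it, strengthens (b) and treats the other chaos game results of [3].

## 2. Proof of Theorem 1

### (a)⇒(b)

Fix a nonempty open set $I$. A word $w$ *catches* a point $x$ if $f_u(x)\in I$ for some prefix $u$ of $w$, possibly empty or equal to $w$. A set is *good* if a single word catches all its points, and *bad* otherwise. The *images* of a set $S$ are the sets $f_u(S)$.

If $u$ catches $x$, or if $v$ catches $f_u(x)$, then $uv$ catches $x$. This has two consequences.

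**(A)** *Every image of a bad set is bad.* Indeed, if $v$ catches $f_u(S)$, then $uv$ catches $S$.

**(B)** *If all images of $S_1,\dots,S_m$ are good, then $S_1\cup\dots\cup S_m$ is good.* Inductively, suppose $u$ catches $S_1\cup\dots\cup S_{j-1}$, and choose $v$ catching $f_u(S_j)$. Then $uv$ catches $S_1\cup\dots\cup S_j$.

Give the circle length $1$. All arcs below are open and nonempty.

**Step 1. Short arcs are good.** The open sets $f_w^{-1}(I)$ cover the circle, because the uncovered set is closed, proper and forward invariant. By the Lebesgue number lemma, there is an integer $N\ge2$ such that every arc of length at most $1/N$ lies in one of these sets. Such an arc is good.

**Step 2. Some arc has only good images.** Among all families of $N$ pairwise disjoint arcs, choose one with the largest number of bad arcs. One of its arcs, say $J$, has length at most $1/N$, so it is good.

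Apply any $f_u$ to this family. The result is again a family of $N$ disjoint arcs, and by (A) the bad arcs stay bad. By maximality, $f_u(J)$ is good.

**Step 3. The circle is good.** The arcs $f_u(J)$ cover the circle, because the uncovered set is closed, proper and backward invariant. Take a finite subcover. Every image of one of its members is an image of $J$, hence good. By (B), some word $w$ catches the whole circle.

Now let $\omega$ be disjunctive, and write $\omega=uw\cdots$ with $u$ nonempty. For every $x$, the word $w$ catches $f_u(x)$, so $O_\omega(x)$ meets $I$. Since $I$ was arbitrary, (b) follows.

### The remaining implications

Here the $f_i$ are continuous maps of a compact Hausdorff space $X$.

**(b)⇒(c).** Cut $\omega$ into blocks of length $\ell$. The probability that none of the first $r$ blocks equals a given word of length $\ell$ is at most $(1-p^\ell)^r$, which tends to $0$. There are countably many words, so almost every $\omega$ is disjunctive.

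**(c)⇒(d).** This is immediate.

**(d)⇒(a).** Let $\omega$ be as in (d). A nonempty closed forward invariant set contains some $O_\omega(x)$, so it equals $X$.

Next let $K$ be closed, with $\emptyset\neq f_w^{-1}(K)\subset K$ for all $w$. The compact sets $f_{\omega_1\dots\omega_n}^{-1}(K)$ are nonempty and decrease with $n$, so they have a common point $x$. Then $O_\omega(x)\subset K$, and hence $K=X$. ∎

## 3. Complements

### 3.1. Dense orbits in the skew product

Let $\Phi(\omega,x)=(\sigma\omega,f_{\omega_1}(x))$, where $\sigma$ is the shift.

**Corollary 2.** *For a forward and backward minimal IFS of circle homeomorphisms, the $\Phi$-orbit of $(\omega,x)$ is dense in $\Omega\times S^1$ for every disjunctive $\omega$ and every $x$.*

*Proof.* Fix a nonempty open set $I$ and a word $\alpha$. Let $[\alpha]$ be the set of sequences beginning with $\alpha$. Say that $w$ *$\alpha$-catches* $x$ if $w$ has a prefix $u\alpha$ with $f_u(x)\in I$.

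The concatenation rule preceding (A) still holds, and $w\alpha$ $\alpha$-catches $f_w^{-1}(I)$. Steps 1–3 therefore give a word that $\alpha$-catches the whole circle. This word occurs in $\omega$, so the $\Phi$-orbit of $(\omega,x)$ meets $[\alpha]\times I$. ∎

### 3.2. An attractor that is not renderable

Here is a shorter variant of the example in [3], based on the same idea. Write $S^1=\mathbb R\cup\{\infty\}$, and let $C\subset[0,1]$ be the middle-thirds Cantor set. Put
$$K=(\mathbb Z+C)\cup\{\infty\},\qquad h(x)=x/3.$$
Then $K$ is a Cantor set, and $h^{-1}(K)\subset K$ because $3C=C\cup(C+2)$.

Any two Cantor subsets of the circle are related by a circle homeomorphism. Conjugating Denjoy's classical example therefore gives a homeomorphism $D$ with $D(K)=K$ such that the closure of every forward $D$-orbit contains $K$.

Consider the IFS $\{D,h,\mathrm{id}\}$. A nonempty closed forward invariant set contains $K$, and hence the dense set $\bigcup_n3^{-n}\mathbb Z$. So the IFS is forward minimal.

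For every nonempty compact $S$, the sets $\bigcup_{|w|=n}f_w(S)$ increase with $n$ and have dense union. They thus converge to $S^1$ in the Hausdorff metric, which means that $S^1$ is a *strict attractor*. However, $K$ is backward invariant. By Theorem 1, this attractor is not renderable by the deterministic chaos game.

### 3.3. General spaces

Let $X$ be Hausdorff. A *quasi-attractor* is a nonempty compact forward invariant set $A$ on which the IFS is forward minimal. We take its basin to be
$$\mathcal B=\{x:\text{each neighbourhood of }A\text{ contains }f_w(x)\text{ for all sufficiently long }w\}.$$

In [3] the basin is instead defined by the condition
$$\bigcap_n\overline{\{f_w(x):|w|\ge n\}}=A, \tag{$*$}$$
and the proofs use that $(*)$ implies $x\in\mathcal B$. This implication holds when $\{f_w(x)\}_w$ has compact closure, in particular when $X$ is compact, since the sets in $(*)$ are then nested and compact.

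In general a correction is needed, and the authors changed their definition in [4]. For example, on the discrete space $\{0,1,2,\dots\}$, let $f_1,f_2$ fix $0$ and send $n\ge1$ to $n+1$, except that $f_1(1)=0$. Then $x=1$ satisfies $(*)$ for $A=\{0\}$, but its orbit escapes whenever $\omega_1=2$. We neither use nor reprove the preliminary results of [3] on basins and Vietoris convergence.

The set $A$ is *well-fibred* if, for every compact $K\subsetneq A$ and every open cover of $A$, some image of $K$ lies in a member of the cover. It is *strongly fibred* if every open set meeting $A$ contains an image of $A$. By compactness, this agrees with the definition in [3].

**Theorem 3** ([3], extending [5, 7]). *Let $A$ be a quasi-attractor.*

*(i) We have $A\subset\overline{O_\omega(x)}$ for all disjunctive $\omega$ and all $x\in\mathcal B$ in each of these cases:*

1. *Some sequence $\eta$ satisfies $A\subset\overline{O_\eta(x)}$ for all $x\in A$.*
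2. *$A$ is well-fibred.*
3. *The IFS is symmetric: it consists of homeomorphisms and contains their inverses.*
4. *$X$ is a metric space and the $f_i$ are $1$-Lipschitz.*

*(ii) Suppose that $A$ is strongly fibred, or that $A$ is well-fibred and the $f_i$ are injective on $A$. Then the $\Phi$-orbit of $(\omega,x)$ is dense in $\Omega\times A$ for all disjunctive $\omega$ and all $x\in A$.*

*(iii) If $A$ is first-countable and $x\in\mathcal B$, then $A\subset\overline{O_\omega(x)}$ for $\mathbb P$-almost every $\omega$.*

*Proof.* Fix an open set $I$ meeting $A$, and use the terminology of Section 2. Facts (A) and (B) hold for arbitrary maps. The set $C_w$ of points caught by $w$ is open and contains $f_w^{-1}(I)$. By minimality the sets $f_w^{-1}(I)$ cover $A$, and hence so do the $C_w$.

**(i)** It suffices to show that $A$ is good. Indeed, if $A\subset C_w$, the orbit of $x\in\mathcal B$ eventually stays in $C_w$. A late occurrence of $w$ in $\omega$ then makes it visit $I$.

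1. The sets $C_{\eta_1\dots\eta_n}$ increase and cover $A$, so one of them contains $A$.
2. Some image of $A\setminus I$ lies in some $C_w$. By (A), the set $A\setminus I$ is good. Every word catches $I$, so $A$ is good.
3. Any set is an image of each of its images. By (A), images of good sets are therefore good. Apply (B) to finitely many $C_w$ covering $A$.
4. By the Lebesgue number lemma, there is $\delta>0$ such that all subsets of $A$ of diameter less than $\delta$ are good. Their images are again such subsets, and finitely many of them cover $A$. Apply (B).

**(ii)** As in Corollary 2, it suffices to find, for each word $\alpha$, a word that $\alpha$-catches $A$. In the first case, choose $u$ with $f_u(A)\subset I$ and take $u\alpha$.

In the second case, $f_\alpha(A\setminus I)$ is a proper compact subset of $A$, so some $f_u$ maps it into some $f_w^{-1}(I)$. The word $\alpha uw\alpha$ then $\alpha$-catches both $A\cap I$ and $A\setminus I$.

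**(iii)** We follow the standard argument of [3, 5]. Cover $A$ by finitely many $C_w$, extending the words so that they have a common length $\ell\geq1$. There is $n_0$, independent of $\omega$, such that $x_n=f_{\omega_1\dots\omega_n}(x)$ lies in their union for all $n\ge n_0$.

For such $n$, conditionally on $\omega_1,\dots,\omega_n$, the next $\ell$ letters catch $x_n$ with probability at least $p^\ell$. Hence $x_n,\dots,x_{n+r\ell}$ all avoid $I$ with probability at most $(1-p^\ell)^r$. Almost surely, then, $(x_n)$ visits $I$ infinitely often.

The space $A$ is first-countable and has a countable dense subset, namely $\{f_w(a)\}_w$ for any $a\in A$. So there are countably many nonempty relatively open sets $U_j\subset A$ such that every nonempty relatively open subset of $A$ contains one of them. Separating a point of $U_j$ from the compact set $A\setminus U_j$ gives an open set $I_j\subset X$ that meets $A$ and satisfies $\overline{I_j}\cap A\subset U_j$. Almost surely, $(x_n)$ visits every $I_j$ infinitely often.

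Since $(x_n)$ eventually stays in each neighbourhood of $A$, the set $A\cup\{x_n:n\ge1\}$ is compact and all cluster points of $(x_n)$ lie in $A$. The visits to $I_j$ therefore give a cluster point in $U_j$. Thus $\overline{O_\omega(x)}$ meets every $U_j$, and so contains $A$. ∎

## References

1. V. A. Antonov, *Modeling cyclic evolution processes. Synchronization by means of a random signal*, Vestnik Leningrad. Univ. Mat. Mekh. Astronom. (1984), no. 2, 67–76.
2. P. G. Barrientos, A. Fakhari and A. Sarizadeh, *Density of fiberwise orbits in minimal iterated function systems on the circle*, Discrete Contin. Dyn. Syst. **34** (2014), 3341–3352; arXiv:1304.1445.
3. P. G. Barrientos, F. H. Ghane, D. Malicet and A. Sarizadeh, *On the chaos game of iterated function systems*, Topol. Methods Nonlinear Anal. **49** (2017), 105–132; arXiv:1506.07101.
4. P. G. Barrientos, M. Fitzsimmons, F. H. Ghane, D. Malicet and A. Sarizadeh, *Addendum and corrigendum to "On the chaos game of iterated function systems"*, Topol. Methods Nonlinear Anal. **55** (2020), 601–616.
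5. M. F. Barnsley, K. Leśniak and M. Rypka, *Chaos game for IFSs on topological spaces*, J. Math. Anal. Appl. **435** (2016); arXiv:1410.3962.
6. K. Gelfert and Ö. Stenflo, *Random iterations of homeomorphisms on the circle*, Mod. Stoch. Theory Appl. **4** (2017), 253–271; arXiv:1710.00565.
7. K. Leśniak, *Random iteration for non-expansive iterated function systems: derandomised algorithm*, Int. J. Appl. Nonlinear Sci. **1** (2014).
8. D. Malicet, *Random walks on* $\mathrm{Homeo}(S^1)$, Comm. Math. Phys. **356** (2017); arXiv:1412.8618.
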